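\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The existence of pyramidal Steiner triple systems\\ over a prescribed group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner triple system is $f$-pyramidal over $G$ if $G$ is a group of automorphisms that fixes $f$ points and is sharply transitive on the others. Chang, Traetta and Zhou determined the parameters for which such a system exists over some abelian group.

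Here we ask which groups occur. Three divisibility conditions are necessary. We prove that they are sufficient for every abelian group other than $\Z_9$, and for every sufficiently large group $G$, abelian or not, with at most $(\frac14-\varepsilon)|G|$ involutions. The constant $\frac14$ is best possible. For each $f$, this determines the groups with an $f$-pyramidal action up to finitely many exceptions. We also construct a $1$-rotational Steiner triple system of every order for which existence was open.
\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} STS$(v)$ is a family of $3$-subsets of a set of $v$ points that covers every two points exactly once. The possible orders are $v\equiv1,3\pmod6$; see \cite{CR}. The system is \emph{$f$-pyramidal over $G$} if $G$ is a group of automorphisms that fixes $f<v$ points and is sharply transitive on the other $v-f$. In that case $f$ is the number of involutions of $G$ \cite{BRT}. Thus $G$ determines $f$ and $v$, and we may speak simply of a \emph{pyramidal} STS over $G$.

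The systems with $f=0$ and $f=1$ are known as \emph{regular} and \emph{$1$-rotational}. For cyclic groups their existence was settled by Peltesohn \cite{Pe} and by Phelps and Rosa \cite{PR}, and abelian groups were studied by Tannenbaum \cite{Ta} and Buratti \cite{Bu}. Bonvicini, Buratti, Rinaldi and Traetta \cite{BBRT} decided the existence of a $1$-rotational STS$(v)$ over an unrestricted group for all $v$ outside one class of orders. Buratti, Rinaldi and Traetta \cite{BRT} found the spectrum for $f=3$. They also raised the problem of finding all groups that occur for $f=0$ and $f=1$. For larger $f$, the closest earlier work is that of Chang, Traetta and Zhou \cite{CTZ}. Their main theorem, together with the case $f=3$, reads as follows.

\begin{theorem}[\cite{BRT,CTZ}]\label{known}
Let $3\le f<v$. An $f$-pyramidal STS$(v)$ over some abelian group exists if and only if $f=2^m-1$ and $v-f=2^mu$ for integers $m,u$ such that
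\begin{enumerate}
\item $u\equiv1\pmod3$, or $3\mid u$ and $m$ is even, or $9\mid u$; and
\item $u\not\equiv2\pmod4$ if $m=2$.
\end{enumerate}
\end{theorem}

The proof supplies one convenient abelian group for each pair $(f,v)$. We strengthen the theorem in two ways: the group is prescribed, and it need not be abelian.

\begin{defn}
A finite group $G$ with exactly $f$ involutions is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $f=0$ or $f\equiv1,3\pmod6$;
\item $|G|\equiv f+1\pmod3$, or $3$ divides both $|G|$ and $f$, or $G$ has more than one subgroup of order $3$;
\item for each subgroup $N$ of index $2$, the number of elements of $G\setminus N$ that are not involutions is divisible by $4$.
\end{enumerate}
\end{defn}

Admissibility is necessary for a pyramidal STS over $G$ to exist (Lemma \ref{nec}). Our first result settles all abelian groups.

\begin{theorem}\label{main:ab}
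There is a pyramidal STS over a finite abelian group $G$ if and only if $G$ is admissible and $G\not\simeq\Z_9$. If the Sylow $2$-subgroup $P$ of $G$ has rank $m$, then $G$ is admissible exactly when
\begin{enumerate}[label=$(\alph*)$]
\item $|G|\equiv2^m\pmod3$, or $3$ divides $|G|$ and $m$ is even, or the Sylow $3$-subgroup is noncyclic; and
\item $|G|\not\equiv6\pmod8$, and $P$ is neither $\Z_4$ nor $\Z_2\times\Z_{2^k}$ with $k\ge2$.
\end{enumerate}
\end{theorem}

The second result concerns arbitrary groups.

\begin{theorem}\label{main:large}
For every $\varepsilon>0$ there is an $n_0$ with the following property. Let $G$ be a group of order at least $n_0$ with at most $(\frac14-\varepsilon)|G|$ involutions. Then there is a pyramidal STS over $G$ if and only if $G$ is admissible.

The constant $\frac14$ cannot be increased: there are infinitely many admissible groups $G$ with $\frac14|G|+3$ involutions over which no pyramidal STS exists.
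\end{theorem}

For each $f$, the theorem decides all but finitely many groups with $f$ involutions. In particular, it solves the two problems from \cite{BRT} up to finitely many groups. It also reduces the spectrum problem to group theory: if $v$ is large and $f\le(\frac15-\varepsilon)v$, then an $f$-pyramidal STS$(v)$ exists if and only if some admissible group of order $v-f$ has exactly $f$ involutions. We do not compute $n_0$, and we do not classify the nonabelian groups that are small or have more involutions than the theorem allows.

For $f=1$ we complete the spectrum, with no lower bound on $v$. The orders in the next theorem are those left open in \cite{BBRT} and recorded as open in \cite{BRT,CTZ}. The smallest is $24289$.

\begin{theorem}\label{main:rot}
Let $v=(p^3-p)n+1\equiv1\pmod{96}$, where $p$ is a prime and $4\nmid n$. Suppose that the odd part of $v-1$ is square-free and has no prime factor $\equiv1\pmod6$. Then there is a $1$-rotational STS$(v)$.
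\end{theorem}

Section \ref{sec:pre} translates the problem into the language of difference families. We construct these families for abelian groups in Section \ref{sec:ab}, for large groups in Section \ref{sec:large}, and for extensions of $\SL(2,p)$ in Section \ref{sec:sl}. These three sections are independent. The theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

All groups are finite. Let $G^\circ$ be the set of elements of $G$ of order greater than $2$. A \emph{pair} is a set $[x]=\{x,x^{-1}\}$ with $x\in G^\circ$, and for $X\subseteq G^\circ$ we put $[X]=\{[x]\mid x\in X\}$. A \emph{difference triple} is a set of three distinct pairs of the form $[a],[b],[ab]$, or equivalently $[a],[b],[c]$ with $abc=1$. Its union is the list of differences of the base block $\{1,a,ab\}$. We often specify a difference triple by writing down the equation that relates its members.

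A set of pairs is \emph{decomposable} if it can be partitioned into difference triples, and $X\subseteq G^\circ$ is decomposable if $[X]$ is. We call $G$ \emph{good} if $[G^\circ]$ becomes decomposable after deleting some number $e\ge0$ of pairs of elements of order $3$. In the terminology of \cite{BRT,CTZ}, this says that there is a $(G,\{2^f,3^e\},3,1)$-difference family (DF).

\begin{theorem}[{\cite[Lemma 1.1 and Theorem 2.1]{BRT}}]\label{DF}
There is a pyramidal STS over $G$ if and only if $G$ is good and satisfies {\rm(A1)}.
\end{theorem}

Let $G^2$ be the subgroup generated by the squares, so that $G/G^2$ is an elementary abelian $2$-group. The \emph{weight} of $[x]$ is the element $w([x])=(1,xG^2)$ of $\Gamma=\Z_3\times G/G^2$, which we write additively. The weight of a set of pairs is the sum of the weights of its members, and the set is \emph{balanced} if its weight is $0$. Every decomposable set is balanced. The parity count in the next lemma is the one used in \cite[Section 3]{BRT}.

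\begin{lemma}\label{nec}
Let $G$ satisfy {\rm(A1)}. If $G$ is good, then it is admissible. If $G$ is admissible, then $[G^\circ]$ becomes balanced after deleting at most two pairs of elements of order $3$.
\end{lemma}
\begin{proof}
Delete $e$ such pairs. The number of remaining pairs is $(|G|-1-f)/2-e$, which is divisible by $3$ if and only if $e\equiv f+1-|G|\pmod3$. If $3\nmid|G|$, only $e=0$ is available. If $3$ divides $|G|$, the least solution is $e=1$ when $3\mid f$, and $e=2$ otherwise. Hence a suitable $e$ is available exactly when (A2) holds.

Elements of order $3$ lie in $G^2$. So the second coordinate of the weight vanishes if and only if an even number of pairs of $[G^\circ]$ lie outside each subgroup of index $2$. This is (A3).
\end{proof}

The following is the usual expansion by a difference matrix (compare \cite[Section 2]{CTZ}).

\begin{lemma}\label{lift}
Let $N$ be an abelian normal subgroup of $G$ whose Sylow $2$-subgroup is trivial or noncyclic. The preimage of a decomposable subset of $G/N$ is decomposable.
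\end{lemma}
\begin{proof}
By \cite{HP}, there is a permutation $\phi$ of $N$ such that $x\mapsto x\phi(x)$ is also a permutation. Replace each triple $\{[aN],[bN],[abN]\}$ by the triples $\{[ax],[\phi(x)b],[ax\phi(x)b]\}$ with $x\in N$.
\end{proof}

We need the following known ingredients.

\begin{lemma}\label{ingr}\leavevmode
\begin{enumerate}
\item {\rm\cite{Pe}} If $d\equiv1,3\pmod6$ and $d\ne9$, then $\{x\in\Z_d\mid3x\ne0\}$ is decomposable.
\item {\rm\cite{PR,Bu}} The groups $\Z_n$ with $n\equiv2,8\pmod{24}$ and $\Z_3\times\Z_{6n}$ with $n\equiv0,1\pmod4$ are good.
\item {\rm\cite{BRT,CTZ}} The group $\Z_4\times\Z_{72}$ is good, and so are $\Z_2^m\times\Z_3$ and $\Z_2^m\times\Z_9$ for even $m\ge2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{skolem}\leavevmode
\begin{enumerate}
\item {\rm\cite{Ba}} Let $1\le k\le2a+1$, with $k$ odd if $a\equiv0,1\pmod4$ and $k$ even otherwise. Then $\{1,\dots,2a+1\}\setminus\{k\}$ can be partitioned into sets $\{s_i,s_i+i\}$, $1\le i\le a$.
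\item {\rm\cite{Ba,LJ}} If $b\in\{1,2,3\}$ and $a\ge2b-1$, then all but one of the integers $b,b+1,\dots,3a+b$ can be partitioned into triples $\{i,j,i+j\}$.
\end{enumerate}
\end{lemma}

In an abelian group, a difference triple $a+b=c$ splits into the zero-sum triples $\pm\{a,b,-c\}$. In particular, $\Z_d\setminus\{0\}$ can be partitioned into zero-sum triples when $d\equiv1\pmod6$.

\section{The existence of difference families over abelian groups}\label{sec:ab}

In this section $G=P\times E\times A$ is an additive abelian group. Here $P$ is a $2$-group of rank $m$, $E$ is a $3$-group, and $|A|$ is prime to $6$. Thus $f=2^m-1$.

\begin{lemma}\label{abadm}
The group $G$ is admissible if and only if it satisfies conditions $(a)$ and $(b)$ of Theorem \ref{main:ab}.
\end{lemma}
\begin{proof}
Condition (A1) always holds, and (A2) is $(a)$. The number in (A3) is $|G|/2$ if $N$ contains every involution, and $|G|/2-2^{m-1}$ otherwise. The first case occurs for some $N$ exactly when $P$ is not elementary abelian. The second occurs exactly when $\Z_2$ is a direct factor of $P$. Hence (A3) holds if $m=0$ or $m\ge3$. For $m=2$ it fails exactly when $P\simeq\Z_2\times\Z_{2^k}$ with $k\ge2$. For $m=1$ it fails exactly when $|G|\equiv4,6\pmod8$.
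\end{proof}

We argue by induction, using the fact that $G$ is good whenever it has a good subgroup $H$ with $G\setminus H$ decomposable. Elements of small direct products are written as strings of digits.

\begin{lemma}\label{small}
The set $Q\setminus Q_0$ is decomposable in each of the following cases:
\begin{enumerate}
\item $Q=\Z_{4g}$ with $g$ even, and $Q_0=4Q$;
\item $Q=\Z_3^2$, and $Q_0$ is any subgroup of order $3$;
\item $Q$ is $\Z_4^2$, $\Z_4^2\times\Z_2$ or $\Z_4^3$, and $Q_0$ consists of the elements whose first two coordinates are even.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $(g-j)+2j=g+j$ with $j$ odd and $0<j<g$. For (2), the three elements of a nontrivial coset of $Q_0$ have sum $0$. For (3), use the following triples.
\[
\begin{array}{lllll}
\Z_4^2: & 10+01=11, & 12-21=31;\\[2pt]
\Z_4^2\times\Z_2: & 100+010=110, & 101-011=130, & 121+210=331, & 120-211=311;\\[2pt]
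\Z_4^3: & 100+010=110, & 102+013=111, & 101-011=130, & 103-012=131,\\
& 121+210=331, & 123+213=332, & 122-211=311, & 120-212=312.
\end{array}
\]
\end{proof}

\subsection{Case $m=1$}

\begin{lemma}\label{square}
Let $P$ be a nontrivial cyclic $2$-group, let $R=\Z_p^2$ with $p$ an odd prime, and put $R^*=R\setminus\{0\}$. If $p\ge5$, then $P\times R^*$ is decomposable. If $p=3$, it becomes decomposable after deleting some pairs contained in $\{0\}\times R$.
\end{lemma}
\begin{proof}
Repeated use of Lemma \ref{small}(1) gives a subgroup $P_0$ of order $2$ or $4$ such that $P\setminus P_0$ is decomposable. Replacing each triple $a+b=c$ by the triples $(a,y)+(b,y)=(c,2y)$, $y\in R^*$, decomposes $(P\setminus P_0)\times R^*$. So we may assume that $P=\Z_2$ or $P=\Z_4$.

Let $p\ge5$. Identify $R$ with $\F_{p^2}$, which has elements $i$ and $\omega$ of multiplicative orders $4$ and $3$. Every coset of $\langle\omega\rangle$ has sum $0$. If $P=\Z_2$, take a representative $x$ of each coset of $\langle i,\omega\rangle$. Use the triples
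\[
(1,y)+(1,iy)=(0,(1+i)y),\qquad y\in x\langle\omega\rangle,
\]
together with the zero-sum triple $\{0\}\times i(1+i)x\langle\omega\rangle$. If $P=\Z_4$, write $R^*$ as a disjoint union $Y\cup(-Y)$, where $Y$ is a union of cosets of $\langle\omega\rangle$. Use the triples
\[
(1,y)+(1,-\omega y)=(2,(1-\omega)y),\qquad y\in Y,
\]
and split $\{0\}\times Y$ into cosets of $\langle\omega\rangle$.

Let $p=3$. In $\Z_2\times\Z_3^2$ use $110+101=011$ and $111+112=020$. In $\Z_4\times\Z_3^2$ use
\begin{gather*}
110+101=211,\qquad 120-102=021,\qquad 111+112=220,\\
122-121=001,\qquad 212+201=010.\qedhere
\end{gather*}
\end{proof}

\begin{prop}\label{m=1}
Every admissible abelian group with $m=1$ is good.
\end{prop}
\begin{proof}
Here admissibility means that $|G|\equiv0,2\pmod8$, and that $|G|\equiv2\pmod3$ or $E$ is noncyclic. We use induction on $|G|$.

If $A$ is noncyclic, choose $A_0$ with $A/A_0\simeq\Z_p^2$, and put $H=P\times E\times A_0$. Since $p^2\equiv1\pmod{24}$, the group $H$ is admissible. The set $G\setminus H$ is decomposable by Lemmas \ref{square} and \ref{lift}.

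Next suppose that $E$ has a noncyclic subgroup $E_0$ with $E/E_0\simeq\Z_3^2$. Put $O_0=E_0\times A$ and $H=P\times O_0$. Again $H$ is admissible. By the same lemmas, $G\setminus H$ is the disjoint union of a decomposable set and some sets $O_1\setminus O_0$, where $O_0$ has index $3$ in the subgroup $O_1$. The Sylow $3$-subgroup of $O_1$ is noncyclic, so there is an $M<O_0$ with $O_1/M\simeq\Z_3^2$. Hence $O_1\setminus O_0$ is decomposable by Lemmas \ref{small}(2) and \ref{lift}.

Such an $E_0$ exists if $E$ has rank at least $4$ or $3E$ is noncyclic. We may therefore assume that $A$ is cyclic and that $E$ is trivial, $\Z_3\times\Z_{3^k}$ or $\Z_3^2\times\Z_{3^k}$, with $k\ge1$. Lemma \ref{ingr}(2) covers the first two cases.

In the third case, $G\simeq\Z_3^2\times\Z_{2r}$ with $r\equiv0,1\pmod4$. Lemma \ref{skolem}(1), with $a=r$ and $k=2r+1$, partitions $\Z_{2r}$ into sets $\{s_i,s_i+i\}$, $1\le i\le r$. After a translation we have $s_r=0$. The triples
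\begin{gather*}
(1,y,s_i)+(0,y,i)=(1,2y,s_i+i)\qquad(y\in\Z_3,\ 1\le i<r),\\
(1,0,r)+(0,1,r)=(1,1,0),\qquad(1,1,r)+(0,1,0)=(1,2,r)
\end{gather*}
cover all pairs except $[(1,0,0)]$ and $[(1,2,0)]$, whose elements have order $3$.
\end{proof}

\subsection{Case $m\ne1$}

We first treat a family excluded from \cite[Proposition 3.10]{CTZ}.

\begin{lemma}\label{nine}
The group $\Z_2^{m-1}\times\Z_4\times\Z_9$ is good for every even $m\ge4$.
\end{lemma}
\begin{proof}
Let $m=4$, and write the group as $\F_4\times N\times\Z_9$ with $N=\Z_2\times\Z_4$. The DF of \cite[Lemma 3.7]{CTZ} covers all pairs of the subgroup $\F_4\times N\times3\Z_9$ except the pair of order $3$. Its block $T_7$ gives the difference triple $[X]$, where $X=\F_4^*\times\{00\}\times\{3\}$. We discard that block. It remains to decompose $X\cup(\F_4\times N\times\{1,4,7\})$.

Let $\omega$ generate $\F_4^*$, and let $\sigma$ be the automorphism $(\lambda,n,x)\mapsto(\omega\lambda,n,4x)$, which has order $3$. The set to be decomposed consists of the $\sigma$-orbit $X$ and the $32$ orbits
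\[
\langle\lambda,n\rangle=\{(\lambda,n,1),\ (\omega\lambda,n,4),\ (\omega^2\lambda,n,7)\}.
\]
Suppose that three distinct orbits $\langle\lambda_i,n_i\rangle$ satisfy $n_1+n_2+n_3=0$ and $\lambda_3=\omega(\lambda_1+\lambda_2)$. Then $(\lambda_1,n_1,1)+(\lambda_2,n_2,1)+(\omega^2\lambda_3,n_3,7)=0$, and the images of this triple under $\langle\sigma\rangle$ decompose their union. This applies to the following ten triples of orbits:
\[
\begin{array}{ll}
\langle\lambda,10\rangle\,\langle\omega\lambda,01\rangle\,\langle\lambda,13\rangle & (\lambda\in\F_4),\\
\langle1,03\rangle\,\langle1,02\rangle\,\langle0,03\rangle, & \langle\omega,03\rangle\,\langle0,02\rangle\,\langle\omega^2,03\rangle,\\
\langle0,11\rangle\,\langle\omega^2,02\rangle\,\langle1,11\rangle, & \langle\omega,11\rangle\,\langle\omega^2,11\rangle\,\langle\omega,02\rangle,\\
\langle1,12\rangle\,\langle1,00\rangle\,\langle0,12\rangle, & \langle\omega,12\rangle\,\langle0,00\rangle\,\langle\omega^2,12\rangle.
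\end{array}
\]
The orbits left are $\langle\omega,00\rangle$, $X$ and $\langle\omega^2,00\rangle$. They are covered by the images of the triple $(\omega,00,1)+(\omega^2,00,3)=(1,00,4)$.

For $m\ge6$, lift the DF just found by Lemma \ref{lift}, with kernel $\Z_2^{m-4}$. The uncovered pairs are those of the subgroup $\Z_2^{m-4}\times3\Z_9$, which is good by Lemma \ref{ingr}(3).
\end{proof}

\begin{prop}\label{m<>1}
Every admissible abelian group $G\not\simeq\Z_9$ with $m\ne1$ is good.
\end{prop}
\begin{proof}
Let $G$ be a smallest counterexample. By Lemma \ref{ingr}(1), $G$ is not cyclic. Write $P=\Z_{2^{a_1}}\times\dots\times\Z_{2^{a_m}}$ with $a_1\ge\dots\ge a_m\ge1$.

In each situation below we give a quotient $Q$ of $G$ and a proper subgroup $Q_0$ with $Q\setminus Q_0$ decomposable, using Lemmas \ref{ingr}(1) and \ref{small}. The Sylow $2$-subgroup of the kernel is always trivial or noncyclic. So $G\setminus H$ is decomposable, where $H$ is the preimage of $Q_0$. Moreover, $H$ satisfies $(a)$ and $(b)$ and is not $\Z_9$. By minimality, none of these situations can occur.
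\begin{enumerate}
\item \emph{$E$ and $A$ are both nontrivial.} Take $Q=\Z_{3p}$ for a prime $p$ dividing $|A|$, and $|Q_0|=3$. Here $H\not\simeq\Z_9$ because $G$ is not cyclic.
\item \emph{$E$ is noncyclic, and $|E|>9$ or $m$ is even.} Choose $H$ of index $3$, with noncyclic Sylow $3$-subgroup if $|E|>9$. It is the preimage of a subgroup of order $3$ in a quotient $Q=\Z_3^2$.
\item \emph{$E$ is cyclic and $|E|\ge27$.} Take $Q=E$ and $|Q_0|=3$.
\item \emph{$E$ is trivial, and $A$ has a quotient $Q=\Z_p^2$, or $Q=\Z_d$ with $1<d\equiv1\pmod6$.} Take $Q_0=\{0\}$. The set $\F_{p^2}^*$ is decomposed by cosets of the cube roots of unity.
\item \emph{$a_1\ge4$, or $a_1=3$ and $m\ge3$.} Map the first factor onto $Q=\Z_8$, and take $Q_0=4Q$. This lowers $a_1$ by $2$. If $m=2$, then $a_2\ge2$ by $(b)$, so $H$ still satisfies $(b)$.
\item \emph{$a_1=a_2=2$, or $P=\Z_8^2$.} Use Lemma \ref{small}(3). Take $Q=P$ if $m=3$, and otherwise map the first two factors onto $Q=\Z_4^2$. This lowers $a_1$ and $a_2$ by $1$.
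\end{enumerate}
By (1)--(4), the group $E\times A$ is trivial, or $\Z_p$ with $p\equiv5\pmod6$ prime, or $\Z_3$, or $\Z_9$, or $\Z_3^2$ with $m$ odd. Since $G$ is not cyclic, $P$ is nontrivial. By (5), (6) and $(b)$, the group $P$ is $\Z_2^m$, or $\Z_2^{m-1}\times\Z_4$ with $m\ge3$, or $\Z_8\times\Z_4$.

If $E=\Z_9$, then $m$ is even by $(a)$, and $G$ is good by Lemma \ref{ingr}(3) or Lemma \ref{nine}. In every other case, $G$ is the only admissible abelian group of its order with $2^m-1$ involutions. Conditions $(a)$ and $(b)$ imply the conditions of Theorem \ref{known} for $u=|G|/2^m$. So some abelian group with these parameters is good. It is admissible by Lemma \ref{nec}, and therefore it is $G$. This is a contradiction.
\end{proof}

\section{The existence of difference families over large groups}\label{sec:large}

We prove a statement about all dense sets of pairs.

\begin{theorem}\label{dense}
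For every $\varepsilon>0$ there is an $n_0$ such that, in any group $G$ of order $n\ge n_0$, every balanced set $S$ of pairs with $2|S|\ge(\frac34+\varepsilon)n$ is decomposable.
\end{theorem}

This is a translation-invariant form of the asymptotic Nash-Williams conjecture on triangle decompositions. We follow the refined absorption scheme of Delcourt and Postle \cite{DP24}: reserve a random set, build one absorber for all its balanced subsets, and decompose almost everything else. The gadget in Lemma \ref{absorber} adapts the transformers of Barber, K\"uhn, Lo and Osthus \cite{BKLO}. Absorption for the equation $abc=1$ in arbitrary groups was developed by M\"uyesser and Pokrovskiy \cite{MP}, and short products of squares play the role here that commutators play in their work. We use the following two results.

\begin{theorem}[Delcourt and Postle \cite{DP26}]\label{frac}
In a graph with $\ell$ vertices and minimum degree at least $3\ell/4$, the triangles can be given nonnegative values so that the values of the triangles on each edge add up to $1$.
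\end{theorem}

\begin{theorem}[a special case of Molloy and Reed {\cite[Theorem 2]{MR}}]\label{MRthm}
Let $\Delta$ be sufficiently large. If a $3$-uniform hypergraph has maximum degree at most $\Delta$, and any two vertices lie in at most $4$ edges, then its edges can be partitioned into at most $\Delta+\Delta^{0.7}$ matchings.
\end{theorem}

Fix $\varepsilon$, $G$ and $S$ as in Theorem \ref{dense}, with $n$ large. Logarithms are to base $2$. Two pairs $[a],[b]$ lie in at most four difference triples, since the third pair must be $[ab]$, $[ba]$, $[ab^{-1}]$ or $[a^{-1}b]$. We regard $[u^{-1}v]$ as the \emph{label} of the edge joining $u,v\in G$. If the three labels of a triangle are distinct pairs, they form a difference triple.

\subsection{Absorbers}

Call $g\in G$ \emph{popular} if $g=1$ or $g$ has more than $\sqrt n$ square roots. The set of popular elements is closed under inversion and has size at most $\sqrt n+1$.

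We begin by covering the popular pairs of $S$ greedily with disjoint difference triples in $S$. To cover $[s]$, we need a $y$ such that $y^2\ne s$ and such that $[y]$ and $[y^{-1}s]$ are uncovered members of $S\setminus\{[s]\}$. The distinct elements $s$ and $s^{-1}$ have equally many square roots, so $s$ has at most $n/2$. Thus there are at least
\[
n-2(\tfrac14-\varepsilon)n-\tfrac n2-O(\sqrt n)>0
\]
choices for $y$. Delete these $O(\sqrt n)$ triples from $S$. From now on $S$ is balanced, has no popular pair, and satisfies $2|S|\ge(\frac34+\varepsilon)n-O(\sqrt n)$.

We say that $u,v\in G$ are \emph{apart} if $u^{-1}v$ is not popular. The ends of an edge with label in $S$ are apart.

In the constructions below, each pair of $S$ is either \emph{used} or \emph{fresh}, and a fresh pair becomes used as soon as it is chosen. We assume throughout that at most $n^{0.99}$ pairs are used. Then the fresh pairs contain at least $(\frac34+\frac\varepsilon2)n$ elements.

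\begin{lemma}\label{extend}\leavevmode
\begin{enumerate}
\item Let $u_1,\dots,u_k$ be pairwise apart, with $k\le4$, and let $u\in G$. There are at least $\varepsilon n$ elements $y$, apart from $u$, for which the $k$ pairs $[u_i^{-1}y]$ are distinct and fresh.
\item For $g\in G$ and $k\in\{3,4\}$, there are distinct fresh pairs $[a_1],\dots,[a_k]$ with $a_1\cdots a_k=g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Freshness excludes at most $4(\frac14-\frac\varepsilon2)n=(1-2\varepsilon)n$ elements. For $i\ne j$, the equality $[u_i^{-1}y]=[u_j^{-1}y]$ forces $(u_i^{-1}y)^2=u_i^{-1}u_j$, which has at most $\sqrt n$ solutions. At most $\sqrt n+1$ elements are not apart from $u$.

(2) Put $y_0=1$ and $y_k=g$. By (1), choose $y_1,\dots,y_{k-2}$ in turn, each apart from $g$ and joined to its predecessor by a fresh label. Then choose $y_{k-1}$ joined to $y_{k-2}$ and $y_k$ by fresh labels. Take $a_i=y_{i-1}^{-1}y_i$.
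\end{proof}

The next lemma is a standard character estimate; see \cite{Ga} for its analogue for commutators.

\begin{lemma}\label{squares}
Every $g\in G^2$ is a product of $r=\lceil\log n\rceil$ squares.
\end{lemma}
\begin{proof}
By the Frobenius--Schur formula, the number of solutions of $x_1^2\cdots x_r^2=g$ is
\[
n^{r-1}\sum_\chi\nu(\chi)^r\chi(g)\chi(1)^{1-r}.
\]
Here $\chi$ runs over the irreducible characters and $\nu(\chi)\in\{0,\pm1\}$ is the indicator. A linear character contributes $1$ to the sum if it is real, and $0$ otherwise. The other characters contribute at most $2^{-r}\sum_{\chi(1)>1}\chi(1)^2<1$ in absolute value. So the sum is positive.
\end{proof}

An \emph{absorber} for a set $L$ of pairs is a set $A$ of pairs, disjoint from $L$, such that both $A$ and $A\cup L$ are decomposable.

\begin{lemma}\label{absorber}
Every balanced set $L\subseteq S$ of at most $4\log n$ used pairs has an absorber consisting of $O(\log n)$ fresh pairs.
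\end{lemma}
\begin{proof}
Call a set of $k$ pairs \emph{closed} if $3\mid k$ and its members can be listed as $[s_1],\dots,[s_k]$ with $s_1\cdots s_k=1$. We first find an absorber of size $12k$ for a closed set $W\subseteq S$ of $k=O(\log n)$ used pairs.

By Lemma \ref{extend}(2), choose a union $W'$ of $k/3$ fresh difference triples. It is closed; list it as $[s'_1],\dots,[s'_k]$ with $s_1'\cdots s_k'=1$. With indices modulo $k$, put
\[
v_i=s_1\cdots s_i,\qquad v'_i=hs'_1\cdots s'_i.
\]
Here $h$ is chosen so that every $v_i$ is apart from every $v'_j$, which excludes at most $k^2(\sqrt n+1)<n$ values. Now use Lemma \ref{extend}(1) to choose the following elements, joining them by fresh labels:
\begin{itemize}
\item first, for all $i$, an element $z_i$ joined to $v_{i-1},v_i,v'_{i-1},v'_i$;
\item next, for all $i$, an element $x_i$ joined to $v_i,v'_i,z_i$ and apart from $z_{i+1}$;
\item last, for all $i$, an element $y_i$ joined to $v_i,v'_i,x_i,z_{i+1}$.
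\end{itemize}
At each step the prescribed neighbours are pairwise apart. Let $T$ be the set of the $11k$ new labels. The labels of the triangles
\[
v_{i-1}v_iz_i,\qquad v'_iz_ix_i,\qquad v_ix_iy_i,\qquad v'_iy_iz_{i+1}\qquad(i\in\Z_k)
\]
decompose $T\cup W$. Exchanging $v_i$ and $v_i'$ for all $i$ gives a decomposition of $T\cup W'$. Since $W'$ is decomposable, $T\cup W'$ is an absorber for $W$.

Now let $L=\{[s_1],\dots,[s_k]\}$ be balanced. Then $3\mid k$, and Lemma \ref{squares} gives $g_1,\dots,g_r$ with $s_1\cdots s_kg_1^2\cdots g_r^2=1$. For each $j$, choose six fresh pairs whose representatives satisfy $a_jb_jc_j=a'_jb'_jc'_j=g_j$. Let $M$ be the set of these $6r$ pairs. The set $M$ is closed because $(a_jb_jc_j)(a'_jb'_jc'_j)^{-1}=1$. The set $L\cup M$ is closed because $(a_jb_jc_j)(a'_jb'_jc'_j)=g_j^2$.

Take fresh absorbers $A_1$ for $M$ and $A_2$ for $L\cup M$, and put $A=M\cup A_1\cup A_2$. Then $A=(M\cup A_1)\cup A_2$ and $A\cup L=A_1\cup(L\cup M\cup A_2)$ are decomposable.
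\end{proof}

\begin{lemma}\label{omni}
Let $X\subseteq S$ with $|X|\le n^{0.98}$. There is a set $A\subseteq S\setminus X$ of size $O(n^{0.98}\log^2n)$ such that $A\cup L$ is decomposable for every balanced $L\subseteq X$.
\end{lemma}
\begin{proof}
Let $X=\{\xi_1,\dots,\xi_t\}$, and start with exactly these pairs used. Write $\Gamma=\langle e_0\rangle\oplus\dots\oplus\langle e_d\rangle$, where $e_0=(1,G^2)$ and $e_1,\dots,e_d$ form a basis of $G/G^2$. Thus $d\le\log n$. A \emph{token of type $j$} is a set of three or four pairs of total weight $e_j$. Lemma \ref{extend}(2) supplies fresh tokens of every type. Choose the following pairwise disjoint tokens:
\begin{itemize}
\item a collection $T_0$ of weight $w(X)$ and, for $1\le i\le t$, a collection $T_i$ of weight $-w(\xi_i)$, each with at most two tokens of type $0$ and at most one of every other type;
\item for $0\le i\le t$ and $0\le j\le d$, a collection $C_{i,j}$ of six tokens of type $j$, which has weight $0$.
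\end{itemize}
Put $C_{-1,j}=\emptyset$. We identify a collection of tokens with its union, and let $B$ be the union of all tokens. Let $\cF$ consist of the sets $\{\xi_i\}\cup T_i$ and, for all $i$ and $j$, the nonempty balanced unions of type $j$ tokens from $C_{i-1,j}\cup T_i\cup C_{i,j}$. Then $|\cF|=O(n^{0.98}\log n)$, and each member of $\cF$ is balanced and has at most $4\log n$ pairs.

We claim that $B\cup L$ can be partitioned into members of $\cF$ whenever $L\subseteq X$ is balanced. First remove $\{\xi_i\}\cup T_i$ for every $\xi_i\in L$. The remaining tokens have total weight $w(X)-w(X\setminus L)=0$. Then, for each $j$ and for $i=0,\dots,t$ in turn, take the remaining type $j$ tokens of $C_{i-1,j}\cup T_i$. Add at most two tokens of $C_{i,j}$ to make this set balanced, and remove it. At the end only tokens from the collections $C_{t,j}$ remain, and their total weight is $0$. Since the sum of the groups $\langle e_j\rangle$ is direct, the remaining tokens of each type form a balanced set. This proves the claim.

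By Lemma \ref{absorber}, choose a fresh absorber $A_F$ for each $F\in\cF$, and put $A=B\cup\bigcup_FA_F$. In all, $O(n^{0.98}\log^2n)\le n^{0.99}$ pairs are used, as we assumed. To decompose $A\cup L$, decompose $A_F\cup F$ for each $F$ in the partition of $B\cup L$, and decompose $A_F$ for every other $F$.
\end{proof}

\subsection{Completing the decomposition}

In the next proof, a fractional decomposition is spread out by averaging over small vertex sets, a device also used in \cite{DP26}.

\begin{lemma}\label{almost}
Let $R$ be a set of pairs with $2|R|\ge(\frac34+\frac\varepsilon2)n$. Then $R$ has a decomposable subset that misses at most $n^{0.9}$ of its pairs.
\end{lemma}
\begin{proof}
Let $K$ be the graph on $G$ formed by the edges with label in $R$. It is regular of degree $2|R|$, and each pair of $R$ labels exactly $n$ edges. Put $\ell=\lceil\log^2n\rceil$, and call an $\ell$-set $Y\subseteq G$ \emph{dense} if $K[Y]$ has minimum degree at least $3\ell/4$. By Hoeffding's inequality for sampling without replacement, a random $\ell$-set containing a given edge fails to be dense with probability at most $\ell e^{-\Omega(\varepsilon^2\ell)}\le1/n$.

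Apply Theorem \ref{frac} to $K[Y]$ for each dense $Y$, add the resulting functions, and divide by $\binom{n-2}{\ell-2}$. This gives a nonnegative function $\phi$ on the triangles of $K$. Its sum over the triangles on any edge lies between $1-1/n$ and $1$, and each of its values is at most $\binom{n-3}{\ell-3}/\binom{n-2}{\ell-2}\le\ell/n$.

For a difference triple $\tau\subseteq R$, let $\psi(\tau)$ be $1/n$ times the sum of $\phi$ over the triangles with label set $\tau$. There are at most $4n$ such triangles. A triangle with a repeated label has the form $\{ua^{-1},u,ua\}$, so there are at most $n^2$ of those. It follows that
\[
\psi(\tau)\le\frac{4\ell}n,\qquad\sum_{\tau\ni\xi}\psi(\tau)\le1\quad(\xi\in R),\qquad\sum_\tau\psi(\tau)\ge\frac{|R|}3-1-\ell.
\]
Put $D=\sqrt n$, and select each $\tau$ independently with probability $D\psi(\tau)$. By Chernoff's bound, with high probability each pair lies in at most $D+D^{0.7}$ selected triples, and at least $D|R|/3-n$ triples are selected. Theorem \ref{MRthm} splits the selected triples into at most $D+3D^{0.7}$ matchings. The largest of these has at least $|R|/3-O(n^{0.85})$ triples.
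\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $[s]\in S$. Apply Lemma \ref{extend}(1) to the elements $1$ and $s$, with only $[s]$ used. Each triple arises from at most four values of $y$, so $[s]$ lies in at least $\varepsilon n/4$ difference triples in $S$. Each of them shares a second pair with at most six others. Hence we can fix $\varepsilon n/28$ or more of them that meet pairwise only in $[s]$.

Form $X$ by taking each pair of $S$ independently with probability $n^{-0.02}$. By Chernoff's bound, we can choose $X$ so that $|X|\le n^{0.98}$ and, for every $[s]\in S$, at least $n^{0.95}$ of the triples just fixed have their other two pairs in $X$.

Take $A$ from Lemma \ref{omni}. It is decomposable, and hence balanced. By Lemma \ref{almost}, disjoint triples in $S\setminus(X\cup A)$ cover all but at most $n^{0.9}$ pairs of that set. Cover the remaining pairs one at a time, each by a triple with two uncovered pairs of $X$. This is possible because earlier choices rule out at most $2n^{0.9}$ of the $n^{0.95}$ options.

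What is left of $S$ is $A\cup L$ for some $L\subseteq X$. Since $S$, $A$ and all difference triples are balanced, so is $L$. Hence $A\cup L$ is decomposable.
\end{proof}

\begin{rem}
Theorem \ref{frac} comes from a recent preprint, and it enters only through Lemma \ref{almost}. With the earlier degree bound $0.82733\,\ell$ of \cite{DP21} in its place, the same proof gives Theorem \ref{main:large} for large groups with at most $0.17|G|$ involutions. So the consequences for fixed $f$ do not depend on \cite{DP26}.
\end{rem}

\section{The existence of difference families over extensions of $\SL(2,p)$}\label{sec:sl}

Let $p\ge23$ be a prime with $p\equiv5\pmod6$. Choose $\theta\in\F_{p^2}\setminus\F_p$ with $\theta^2\in\F_p$. We consider two cases:
\begin{enumerate}[label=(\Roman*)]
\item $G_0=\SL(2,p)$, $\Lambda=\F_p^*$ and $m=(p-1)/2$;
\item $G_0$ consists of the matrices in $\SL(2,p^2)$ with all entries in $\F_p$ or all entries in $\theta\F_p$, while $\Lambda=\F_p^*\cup\theta\F_p^*$ and $m=p-1$.
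\end{enumerate}
The order of $G_0$ is $p^3-p$ in case (I) and $2(p^3-p)$ in case (II). Its only involution is $-I$. The group $\Lambda$ is cyclic of order $2m$; let $\lambda$ be a generator. Put
\[
u(y)=\mat1y01,\qquad U=\{u(y)\mid y\in\F_p\},\qquad h_j=\mat{\lambda^j}00{\lambda^{-j}},\qquad B_j=Uh_j.
\]
The upper triangular matrices of $G_0$ form a subgroup $B$ with $B/U\simeq\Z_{2m}$. Its pairs outside $\pm U$ are partitioned by $[B_1],\dots,[B_{m-1}]$.

For $c\in\Lambda$, let $D_c$ be the set of matrices $\mat a*cb$ in $G_0$. It has $p^2$ elements, one for each choice of $a,b\in c\F_p$. The \emph{parameter} of such a matrix is $(a+b)/c\in\F_p$. Let $D_{c,x}$ be the set of the $p$ elements of $D_c$ with parameter $x$. We have
\[
u(y)\mat a*cb u(y')=\mat{a+yc}*c{b+y'c},\qquad D_{c,x}^{-1}=D_{-c,-x}.
\]
Conjugation by $U$ is sharply transitive on each $D_{c,x}$, and also on each $B_j$ with $1\le j<m$.

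We call $[D_c]$ a \emph{class}, and we call the $p$ sets $[D_{c,x}]$ its \emph{cells}. The class has \emph{index} $i\in\Z_m$ if $c=\pm\lambda^i$. It is \emph{inner} if $c\in\F_p$, and \emph{outer} otherwise. The $m$ classes partition $[G_0\setminus B]$. In case (I) they are all inner. In case (II) the outer classes are those of odd index.

\begin{lemma}\label{cells}\leavevmode
\begin{enumerate}
\item Let $c_1,c_2,c_3\in\Lambda$ with $c_1c_2c_3\in\F_p$. There is a $\kappa\in\F_p$ such that any three distinct cells $[D_{c_i,x_i}]$ with $x_1+x_2+x_3=\kappa$ have a decomposable union. If $c_1=c_2=c_3=c$, we may take $\kappa=-3/c$.
\item Let $1\le j<m$ and $i\in\Z_m$. The union of $[B_j]$, any cell of the class of index $i$, and any cell of the class of index $i+j$ is decomposable.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts it is enough to find one difference triple that meets all three sets, since its $U$-conjugates then decompose the union.

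(1) For $g_i=\mat{a_i}*{c_i}{b_i}$, the lower left entry of $g_1g_2$ is $c_1a_2+b_1c_2$. It takes every value in $c_1c_2\F_p$, and in particular the value $-c_3$. So there are $g_i\in D_{c_i}$ with $g_1g_2g_3=1$. Let $\kappa$ be the sum of their parameters. The matrices $u(y_i)g_iu(-y_{i+1})$, $i\in\Z_3$, also have product $1$, and their parameters run through all triples with sum $\kappa$. If all $c_i$ equal $c$, take $g_1=g_2=g_3$ of trace $-1$; such a matrix has order $3$.

(2) Let $g\in D_{c,x}$. Then $gu(y)h_j\in D_{c\lambda^j}$, and its parameter is a nonconstant affine function of $y$. So it takes every value in $\F_p$.
\end{proof}

\begin{lemma}\label{classes}\leavevmode
\begin{enumerate}
\item The union of two distinct outer classes and an inner class is decomposable. It remains so after a suitable cell is deleted from each of the three.
\item The union of any class and a different inner class is decomposable after a suitable cell is deleted from the first.
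\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{cells}(1) to the parameters $(x,x,\kappa-2x)$, either for all $x\in\F_p$ or for all $x\ne0$.

(2) Let the classes be $[D_c]$ and $[D_{c'}]$, with $c'\in\F_p$. Put $C_y=[D_{c',\,y-1/c'}]$. By Lemma \ref{cells}(1), three distinct cells $C_y$ whose subscripts have sum $0$ have a decomposable union. Applying that lemma to $(c,-c,c')$, we also find a $y^*$ such that $[D_{c,x}]\cup[D_{c,x'}]\cup C_y$ is decomposable whenever $x'-x=y-y^*\ne0$.

Write $p=6a+5$. By Lemma \ref{skolem}(2) with $b=1$, the set $\F_p$ is the disjoint union of $2a$ zero-sum triples and a set $\{0,\pm z,\pm z'\}$. We may assume that $y^*\ne\pm z$, and we regard $\{0,\pm z'\}$ as one more zero-sum triple. Let $Y$ be the union of $\{\pm z\}$ and $a$ of these $2a+1$ triples, chosen to avoid $y^*$. The other triples take care of the cells $C_y$ with $y\notin Y$.

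We have $|Y|=(p-1)/2$. Preissmann and Mischler \cite{PM} proved that, for any list of $(p-1)/2$ nonzero elements of $\F_p$, the set $\F_p^*$ can be partitioned into $2$-sets having these differences. Applied to the list $(y-y^*)_{y\in Y}$, this takes care of the cells $C_y$ with $y\in Y$ and the cells $[D_{c,x}]$ with $x\ne0$.
\end{proof}

Now let $G=G_0\times\Z_d$, where $d$ is prime to $6p$. We identify $G_0$ with $G_0\times\{0\}$.

\begin{lemma}\label{self}
Let $c\in\F_p^*$, and let $\omega_1,\omega_2\in D_c$ have order $3$. Then $D_c\times\Z_d$ becomes decomposable after deleting a set of elements of order $3$ that contains $\omega_1$ and $\omega_2$.
\end{lemma}
\begin{proof}
Each element of $D_c$ is $g(x,y)=u(x)\omega_1u(-y)$ for a unique $(x,y)\in\F_p^2$. It has order $3$ exactly when its trace is $-1$, that is, when $x=y$. Moreover,
\begin{equation}\label{walk}
g(x,y)\,g(y,z)\,g(z,x)=1.
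\end{equation}

Let $d\equiv5\pmod6$. Then $\F_p\times\Z_d$ is cyclic of order $\equiv1\pmod6$, so its nonzero elements split into zero-sum triples $\{(y_i,z_i)\mid i=1,2,3\}$. For each of these and each $x\in\F_p$, take the difference triple formed by
\[
(g(x,x+y_1),z_1),\qquad(g(x+y_1,x+y_1+y_2),z_2),\qquad(g(x-y_3,x),z_3).
\]
The uncovered elements are exactly the elements $(g(x,x),0)$.

Let $d\equiv1\pmod6$. Since $p\equiv5\pmod6$, there is a linear space on $\F_p$ with one block of size $5$ and all other blocks of size $3$ \cite[Chapter 1]{LR}. Choose it so that the block of size $5$ avoids the points $x$ with $g(x,x)\in\{\omega_1,\omega_2\}$. Apply \eqref{walk} to both cyclic orders of each block of size $3$. Identify the block of size $5$ with $\Z_5$, and apply \eqref{walk} to the nonzero solutions of $x+y+z=0$ in $\Z_5$, taken up to cyclic shifts. This covers $D_c$ except for some elements $\omega$ of order $3$, among them $\omega_1$ and $\omega_2$. Lift these triples to $G$ by Lemma \ref{lift}. For each uncovered $\omega$, decompose $\{\omega\}\times(\Z_d\setminus\{0\})$ by a partition of $\Z_d\setminus\{0\}$ into zero-sum triples.
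\end{proof}

\begin{prop}\label{sl}
If $m\ge22$, then $G=G_0\times\Z_d$ is good.
\end{prop}
\begin{proof}
Put $s=1$ in case (I) and $s=2$ in case (II). Put $h=h_s$ and $t=\lambda^s$. Then $t\in\F_p$ and $t^2\ne\pm1$.

\medskip\noindent\emph{Step 1: the subgroup $Z=\pm U\times\Z_d$ and the coset $hZ$.}
The group $Z$ is cyclic of order $2pd$; let $\gamma$ be a generator. Apply Lemma \ref{skolem}(1) with $a=pd-1$ and with $k\in\{d,2d\}$ of the required parity. The triples
\[
h\gamma^{s_i}\cdot\gamma^i=h\gamma^{s_i+i}\qquad(1\le i<pd)
\]
cover $[Z^\circ]$. They also cover all of $[hZ]=[(B_s\cup B_{m-s})\times\Z_d]$ except the pairs of $g_1=h$ and $g_2=h\gamma^k$. Since $\gamma^k$ has order $p$ or $2p$, we have $g_2=\eta\mat t\beta0{1/t}\in G_0$ with $\eta=\pm1$ and $\beta\in\F_p^*$.

\medskip\noindent\emph{Step 2: the elements $g_1$ and $g_2$.}
Let $c\in\F_p^*$. For $i=1,2$, there is a unique matrix $\omega_i=\mat{a_i}*c{-1-a_i}\in D_c$ such that $\omega_ig_i$ has trace $-1$. Indeed, the conditions are
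\[
a_1(t-t^{-1})-t^{-1}=-1,\qquad a_2(t-t^{-1})+c\beta-t^{-1}=-\eta.
\]
Thus $a_2-a_1$ is a nonconstant affine function of $c$. Choose $c$ so that $a_2-a_1\notin\{0,t^{-1}\}$. Then $\omega_1\ne\omega_2$. The matrices $\omega_1g_1$ and $(\omega_2g_2)^\eta$ lie in $D_{ct}$. They are distinct, because the upper left entry of the first is $a_1t$ and that of the second is $a_2t$ or $a_2t-1$.

All four matrices have order $3$. Take the two triples $\{[\omega_i],[g_i],[\omega_ig_i]\}$, and apply Lemma \ref{self} to $D_c$ and $D_{ct}$ with these four matrices prescribed. This deals with $g_1$, $g_2$ and two inner classes.

In Steps 3 and 4 we work in $G_0$, and we lift the triples to $G$ by Lemma \ref{lift}.

\medskip\noindent\emph{Step 3: the rest of $B$.}
By Lemma \ref{lift}, applied to $U$ and $B$, the set $B_i\cup B_j\cup B_{i+j}$ is decomposable whenever $1\le i<j$ and $i+j<m$. We use such triples of indices from Lemma \ref{skolem}(2). Let $J$ be the set of indices in $\{1,\dots,m-1\}\setminus\{s,m-s\}$ that are left uncovered.

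In case (I), take $b=2$ and $a=(m-5)/3$. Then $|J|=2$.

In case (II), take $b=3$ and $a=(m-7)/3\ge5$. Then $J=\{1,m-3,m-1,j_0\}$ for some $j_0$. There are $m/2$ odd indices, and each triple contains an even number of them. So $j_0$ is odd exactly when $m/2$ is even.

To each $j\in J$ we assign two classes whose indices differ by $j$. We require all these classes to be distinct, and different from the two classes of Step 2. In case (I), the at most four classes already taken rule out at most $8<m$ choices. In case (II), if $j_0$ is even, we first assign two outer classes to it. For each odd $j$ we then choose an even $i$ and take the classes of indices $i$ and $i+j$. There are $m/2\ge11$ choices for $i$, and each of the at most eight classes already taken rules out one.

Call the assigned classes \emph{marked}. By Lemma \ref{cells}(2), the sets $[B_j]$ with $j\in J$ can be covered together with one arbitrary cell from each marked class.

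\medskip\noindent\emph{Step 4: the marked classes and the outer classes.}
Call an inner class \emph{spare} if it is unmarked and has not been treated so far. In case (I), apply Lemma \ref{classes}(2) to each of the four marked classes and a spare class. This needs $2+4+4\le m$ classes in all.

In case (II), let $o$ be the number of marked outer classes. Then $o=4$ if $m/2$ is even, $o=5$ if $m/2$ is odd, and there are $8-o$ marked inner classes. Form two sets, each of two marked outer classes and one marked inner class. Apply Lemma \ref{classes}(1) to these, deleting one cell from each class. Apply Lemma \ref{classes}(2) to each of the two other marked classes and a spare class.

The number $m/2-o$ of unmarked outer classes is even. Take them two at a time with a spare class, and apply Lemma \ref{classes}(1) without deleting cells. The number of inner classes needed is
\[
2+(8-o)+2+\frac{m/2-o}2=
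\begin{cases}
m/4+6&\text{if $m/2$ is even},\\
m/4+9/2&\text{if $m/2$ is odd}.
\end{cases}
\]
This is at most $m/2$, since $m\ge24$ in the first case and $m\ge22$ in the second.

In both cases exactly one cell of each marked class is left. We cover these cells together with the sets $[B_j]$, $j\in J$, as in Step 3. Every class $[D_{c'}]$ not yet treated is inner, and we apply Lemma \ref{self} to $D_{c'}\times\Z_d$. Only pairs of elements of order $3$ remain uncovered.
\end{proof}

\section{Proofs of Theorems \ref{main:ab}, \ref{main:large} and \ref{main:rot}}\label{sec:proofs}

By Theorem \ref{DF} and Lemma \ref{nec}, a group over which there is a pyramidal STS is admissible. Conversely, there is a pyramidal STS over every group that is admissible and good.

\begin{proof}[Proof of Theorem \ref{main:ab}]
Lemma \ref{abadm} gives the explicit form of admissibility. By Propositions \ref{m=1} and \ref{m<>1}, every admissible abelian group other than $\Z_9$ is good. The group $\Z_9$ has four pairs, only $[3]$ may be deleted, and $\{[1],[2],[4]\}$ is not a difference triple. So $\Z_9$ is not good.
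\end{proof}

\begin{proof}[Proof of Theorem \ref{main:large}]
Let $G$ be a large admissible group with $f\le(\frac14-\varepsilon)|G|$ involutions. By Lemma \ref{nec}, deleting at most two pairs of elements of order $3$ from $[G^\circ]$ leaves a balanced set $S$. We have $2|S|\ge|G|-f-5\ge(\frac34+\frac\varepsilon2)|G|$. By Theorem \ref{dense}, $S$ is decomposable, so $G$ is good.

For the second assertion, let $6\mid k$ and $G=D\times\Z_4$, where $D$ is dihedral of order $2k$. The set $\Omega=\{x\in D\mid x^2=1\}$ has $k+2$ elements, and the elements of $G$ of order at most $2$ form $\Omega\times\{0,2\}$. Hence $f=2k+3=\frac14|G|+3$, and (A1) and (A2) hold.

To check (A3), let $\phi:G\to\Z_2$ be a surjective homomorphism. We have $|G|/2=4k$, and $\phi$ vanishes on $\{1\}\times\{0,2\}$. So it is enough to show that $\phi$ takes the value $1$ an even number of times on $\Omega\times\{0\}$. Multiplication by the central involution $\zeta$ of $D$ splits $\Omega$ into $2$-sets. If $\phi(\zeta,0)=0$, the number is therefore even. Otherwise $\zeta$ is not a square, so $k/2$ is odd, and the number is $(k+2)/2$, which is again even. Thus $G$ is admissible.

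Now let $N=D\times\{0,2\}$. There are $2k$ pairs outside $N$. A difference triple that contains one of them has two pairs outside $N$ and one inside. So covering them requires $k$ pairs inside $N$. But $N$ contains only $(4k-2(k+2))/2=k-2$ pairs. No element outside $N$ has order $3$, and hence $G$ is not good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:rot}]
Since $32\mid v-1$ and $4\nmid n$, we have $16\mid p^3-p$. So $p\equiv\pm1\pmod8$. As $p$ divides $v-1$, it follows that $p\equiv5\pmod6$. Also $p\ne17$, since $9\mid17^3-17$. Hence $p\ge23$. Let $d$ be the odd part of $n$. It is prime to $6p$, because $3p\mid p^3-p$ and the odd part of $v-1$ is square-free.

If $n=2d$, take $G_0$ as in case (II) of Section \ref{sec:sl}; then $m=p-1\ge22$. If $n=d$, then $p\equiv\pm1\pmod{16}$, which forces $p\ge47$. Take $G_0$ as in case (I); then $m\ge23$. In either case, $G_0\times\Z_d$ has order $v-1$, has exactly one involution, and is good by Proposition \ref{sl}. Theorem \ref{DF} gives a $1$-rotational STS$(v)$ over this group.
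\end{proof}

\end{document}
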